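\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs for majority edge colourings from lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\k{e}ka{\l}a and Przyby{\l}o proved that every graph with minimum degree $\delta\geq 2k^2-2k$ has a $1/k$-majority edge colouring from any lists of size $k+1$. We give a self-contained proof of about a page, carried out in the given graph, with no auxiliary graphs. The same authors considered colours $c$ with individual tolerances $\alpha(c)$ which sum to at least $1+\varepsilon$ over each list. We replace their probabilistic arguments for this general setting by one dimension count. It shows that $\delta\geq 2\ell/\varepsilon$ suffices for lists of size at most $\ell$, and $\delta\geq 2(1+\varepsilon)/(a\varepsilon)$ for tolerances not smaller than $a$. Both bounds improve theirs and, for bounded $\varepsilon$, have the order they conjectured.
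\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph without isolated vertices, $C$ a finite set of colours and $L:E\to 2^C$ a list assignment. An \emph{$L$-colouring} gives each edge $e$ a colour from $L(e)$. We write $E(v)$ for the set of edges at a vertex $v$, $d(v)$ for their number and $d_c(v)$ for the number of those coloured $c$. Given a \emph{tolerance function} $\alpha:C\to(0,1)$, we speak of an \emph{$\alpha$-majority} colouring if $d_c(v)\leq\alpha(c)d(v)$ for all $v$ and $c$.

The constant tolerances $1/k$ were first studied by Bock, Kalinowski, Pardey, Pil\'sniak, Rautenbach and Wo\'zniak~\cite{Bock}. For colourings with $k+1$ colours, the minimum degree needed is of order $k^2$, see~\cite{PP1}. The list version is due to Kalinowski, Pil\'sniak and Stawiski~\cite{KPS}, whose conjecture is settled for finite graphs by the case $k=2$ of the following result of P\k{e}ka{\l}a and Przyby{\l}o.

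\begin{theorem}[{\cite[Theorem 9]{PP2}}]\label{Th:k}
Let $k\geq2$ be an integer. If $G$ has minimum degree $\delta\geq 2k^2-2k$ and all lists have size $k+1$, then $G$ has a $1/k$-majority $L$-colouring.
\end{theorem}

Their other main result allows the tolerance to depend on the colour. Call $L$ \emph{$\varepsilon$-excessive}, where $\varepsilon>0$, if $\sum_{c\in L(e)}\alpha(c)\geq1+\varepsilon$ for each edge $e$.

\begin{theorem}[{\cite[Theorems 15 and 16]{PP2}}]\label{Th:old}
If $L$ is $\varepsilon$-excessive, then $G$ has an $\alpha$-majority $L$-colouring in each of the following cases:
\begin{itemize}
\item[(a)] $\min\alpha\geq a>0$, $\varepsilon\leq0.9$ and $\delta\geq\lceil 626a^{-1}\varepsilon^{-2}\ln(1/(a\varepsilon))\rceil$;
\item[(b)] all lists have size at most $\ell$ and $\delta\geq2\lceil\ell/\varepsilon\rceil^2-2\lceil\ell/\varepsilon\rceil$.
\end{itemize}
\end{theorem}

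We prove both theorems in full, without using any outside result.

In~\cite{PP2}, Theorem~\ref{Th:k} is obtained by splitting vertices, doubling the graph, orienting Euler tours and passing to a bipartite graph. Galvin's theorem~\cite{Galvin}, which itself rests on K\H{o}nig's theorem, stable matchings and the kernel lemma, is then applied. Closely related results on frugal list edge colourings appear in~\cite{AEH,HSS}. In Section~\ref{Sec:k}, a single labelling of $G$, chosen to minimise a sum of squares, takes the place of all four constructions and of K\H{o}nig's theorem. The colour classes are then produced by a deletion rule. What becomes simpler here is the route, while the underlying idea remains Galvin's (see also Slivnik~\cite{Slivnik}): the two ends of an edge use opposite orders, and the deletion rule is the deferred acceptance procedure of Gale and Shapley~\cite{GS}.

For Theorem~\ref{Th:old} we change the method entirely. In~\cite{PP2}, part (a) needs vertex splitting, the Chernoff Bound and the Lov\'asz Local Lemma, and part (b) relies on Theorem~\ref{Th:k}. In Section~\ref{Sec:general} we derive a stronger statement from the fact that fewer than $N$ homogeneous linear equations in $N$ unknowns have a nonzero solution.

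\begin{theorem}\label{Th:new}
If $L$ is $\varepsilon$-excessive, then $G$ has an $\alpha$-majority $L$-colouring in each of the following cases:
\begin{itemize}
\item[(a)] $\min\alpha\geq a>0$ and $\delta\geq 2(1+\varepsilon)/(a\varepsilon)$;
\item[(b)] all lists have size at most $\ell$ and $\delta\geq2\ell/\varepsilon$.
\end{itemize}
\end{theorem}

The technique is the iterated rounding of Beck and Fiala~\cite{BF}, with the one-sided count of Kir\'aly, Lau and Singh~\cite{KLS}. The case of our Lemma~\ref{Lem:round} needed for Theorem~\ref{Th:new} also follows from their theorem on degree bounded matroid bases. Our contribution is the application, together with an extra unit of slack at each vertex. In Section~\ref{Sec:uniform} this slack gives a purely linear-algebraic proof of Theorem~\ref{Th:k} for all graphs with no vertex of degree exactly $2k^2-k-1$. Rounding one colour at a time was used for majority colourings without lists in~\cite{PP1} and by Ai and Nan~\cite{AN}. Gajjala and Khan~\cite{GK} round all labels of the edges simultaneously, with two-sided error below $4$, in their work on weighted edge colourings.

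\section{$1/k$-majority colourings from lists of size $k+1$}\label{Sec:k}

A \emph{signed $\ell$-labelling} of $G$ gives each edge a label $i\in\{1,\ldots,\ell\}$ at one end and the label $-i$ at the other. Let $n_s(v)$ denote the number of edges labelled $s$ at $v$. The next lemma is a form of Petersen's $2$-factor theorem~\cite{Petersen}, and its proof uses the classical device of switching along an alternating trail.

\begin{lemma}\label{Lem:label}
For each $\ell\geq1$, every graph has a signed $\ell$-labelling such that $|n_s(v)-n_t(v)|\leq1$ for all $v\in V$ and $s,t\in\{\pm1,\ldots,\pm\ell\}$.
\end{lemma}

\begin{proof}
Choose a labelling minimising $\sum_{v,s}n_s(v)^2$, and suppose that $n_s(v)\geq n_t(v)+2$. Take a maximal trail starting at $v$ whose edges, read in the direction of travel, are labelled
\[(s,-s),\ (-t,t),\ (s,-s),\ (-t,t),\ \ldots\]
Each passage through a vertex arrives by a label $a$ and departs by a label $b$, where $(a,b)$ is $(-s,-t)$ or $(t,s)$. No label serves for both arrivals and departures, and each of $a,b$ determines the other.

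Let the trail end at $w$ with label $a$, and let $b$ be the corresponding departure label. By maximality, every edge labelled $b$ at $w$ was used to depart from $w$. Each such departure, other than the start of the trail, directly followed an arrival by $a$, and there is one more such arrival at the end. So $(w,b)=(v,s)$ would give $n_s(v)\leq n_t(v)$, which is false. Hence $(w,b)\neq(v,s)$ and $n_b(w)<n_a(w)$.

Now relabel the trail as $(t,-t),(-s,s),(t,-t),\ldots$. At each passage this just swaps two labels. In addition, one $s$ becomes $t$ at $v$, which decreases the sum of squares, and one $a$ becomes $b$ at $w$, which does not increase it. (If $w=v$, then $b\neq s$, so $a,b,s,t$ are distinct and the two changes do not interact.) This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:k}]
Apply Lemma~\ref{Lem:label} with $\ell=k+1$. Direct each edge from its positive end to its negative end, call its positive label its \emph{level}, and fix a linear order of $E$ in which the levels do not decrease. Put
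\[p^+(v)=\max_{i>0}n_i(v),\qquad p^-(v)=\max_{i>0}n_{-i}(v).\]

We treat the colours one after another. The \emph{candidates} for a colour $c$ are initially all uncoloured edges with $c$ in their lists. At every moment, let $K$ consist of the first $p^+(u)$ candidates leaving each vertex $u$ (all of them, if there are fewer). As long as more than $p^-(v)$ edges of $K$ enter some vertex $v$, delete the earliest of these from the candidates. When this stops, give colour $c$ to the edges of $K$. Thus $d_c(v)\leq p^+(v)+p^-(v)$ for every $v$.

If an initial candidate $e$, directed from $u$ to $v$, has not received $c$, then
\begin{itemize}
\item[(i)] at least $p^+(u)$ edges earlier than $e$ and leaving $u$ have colour $c$, or
\item[(ii)] at least $p^-(v)$ edges later than $e$ and entering $v$ have colour $c$.
\end{itemize}
Indeed, (i) holds if $e$ was never deleted. If $e$ was deleted, then at that moment at least $p^-(v)$ later edges of $K$ entered $v$. This remains true, since such an edge can drop out of $K$ only by being deleted, and then at least $p^-(v)$ still later ones stay in $K$.

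Suppose that an edge $e$ of level $i$, directed from $u$ to $v$, is never coloured. At most $ip^+(u)$ edges of level at most $i$ leave $u$, and $e$ is one of them, so (i) holds for at most $i-1$ colours. Likewise, at most $(k+2-i)p^-(v)$ edges of level at least $i$ enter $v$, so (ii) holds for at most $k+1-i$ colours. This accounts for only $k$ colours of $L(e)$, a contradiction.

It remains to check that $p=p^+(v)+p^-(v)$ is at most $d(v)/k$. Let $h=\max_s n_s(v)$, so that $p\leq 2h$. If $h\leq k-1$, then $kp\leq2k(k-1)\leq d(v)$. Let then $h\geq k$. Two of the numbers $n_s(v)$ sum to $p$, and each of the other $2k$ is at least $h-1$. Therefore
\[d(v)\geq p+2k(h-1)\geq p+2h(k-1)\geq kp.\qedhere\]
\end{proof}

\section{Diversified tolerances}\label{Sec:general}

This section is independent of the previous one. For $z:E\times C\to\mathbb R$ and $v\in V$, write $z(v,c)=\sum_{e\in E(v)}z(e,c)$. A \emph{fractional $L$-colouring} is a nonnegative function $x$ on $E\times C$ such that $x(e,c)=0$ for $c\notin L(e)$ and $\sum_c x(e,c)=1$ for each edge $e$.

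\begin{lemma}\label{Lem:round}
Let $x$ be a fractional $L$-colouring and let $q:V\times C\to\mathbb Z$ satisfy
\begin{equation}\label{Eq:slack}
\sum_{c\in C}\max\{0,\;x(v,c)+1-q(v,c)\}\leq1\qquad\text{for every }v\in V.
\end{equation}
Then $G$ has an $L$-colouring with $d_c(v)\leq q(v,c)$ for all $v$ and $c$.
\end{lemma}

\begin{proof}
Given a fractional $L$-colouring $y$, let $\sigma(v,c)$ be the number of edges $e\in E(v)$ with $y(e,c)>0$. Call the pair $(v,c)$ \emph{dangerous} if $\sigma(v,c)\geq q(v,c)+1$. Among all $y$ satisfying $y(v,c)\leq x(v,c)$ for each of their dangerous pairs, as $x$ does, choose one with the smallest support. Put $N=|\operatorname{supp}y|-|E|$.

If $N=0$, then $y$ is an $L$-colouring. It has no dangerous pair, since such a pair would satisfy $\sigma(v,c)=y(v,c)\leq x(v,c)\leq q(v,c)$ by~\eqref{Eq:slack}. So we are done in this case.

Suppose that $N\geq1$. The functions $z$ which vanish outside $\operatorname{supp}y$ and satisfy $\sum_c z(e,c)=0$ for each edge $e$ form a vector space $Z$ of dimension $N$. It suffices to find a nonzero $z\in Z$ with $z(v,c)\leq0$ for all dangerous pairs. Indeed, such a $z$ has a negative entry, so there is a largest $t>0$ with $y+tz\geq0$. Then $y+tz$ has a smaller support and no new dangerous pairs, contrary to the choice of $y$.

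Consider the numbers
\[T_v=\sum_c\bigl(\sigma(v,c)-y(v,c)\bigr)=\sum_c\sigma(v,c)-d(v).\]
They are integers, and $\sum_vT_v=2N$. Each term $\sigma(v,c)-y(v,c)$ is nonnegative, and for a dangerous pair it is at least $2-(x(v,c)+1-q(v,c))$. If there are $m_v$ dangerous pairs at $v$, then by~\eqref{Eq:slack} they contribute at least $2m_v-1$ to $T_v$.

If $T_v\geq 2m_v$ for every $v$, there are at most $N$ dangerous pairs. Choose a nonzero $z\in Z$ with $z(v,c)=0$ for all but at most one of them. Then $z$ or $-z$ is as required.

Otherwise $T_v=2m_v-1$ for some vertices $v$. At each such vertex, every pair $(v,c)$ which is not dangerous contributes $0$ to $T_v$. For this $c$ and each $e\in E(v)$ we thus have $y(e,c)\in\{0,1\}$, and hence $z(e,c)=0$ for all $z\in Z$. As $\sum_cz(v,c)=0$, the $m_v$ equations $z(v,c)=0$ of the dangerous pairs at $v$ are dependent on $Z$, and their rank is at most $m_v-1<T_v/2$. At each remaining vertex the rank is at most $m_v\leq T_v/2$. The total rank is therefore less than $N$, and some nonzero $z\in Z$ satisfies all these equations.
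\end{proof}

When the sums in~\eqref{Eq:slack} vanish, as they do in the next proof, we always have $T_v\geq2m_v$, and the last paragraph is not needed.

\begin{proof}[Proof of Theorem~\ref{Th:new}]
Put $\beta(c)=\alpha(c)-2/\delta$. In case (a) we have $\beta(c)\geq\alpha(c)/(1+\varepsilon)$, and in case (b) we have $2|L(e)|/\delta\leq\varepsilon$. Either way, $\sum_{c\in L(e)}\beta(c)\geq1$ for every edge $e$. This stays true after we discard from $C$ and from the lists all colours with $\beta(c)\leq0$. For $c\in L(e)$ let
\[x(e,c)=\frac{\beta(c)}{\sum_{c'\in L(e)}\beta(c')}\leq\beta(c).\]
Then $x(v,c)\leq\beta(c)d(v)\leq\alpha(c)d(v)-2$. Hence Lemma~\ref{Lem:round} applies with $q(v,c)=\lfloor\alpha(c)d(v)\rfloor$, every summand in~\eqref{Eq:slack} being zero.
\end{proof}

Theorem~\ref{Th:old} follows. In its part (a) we have $\ln(1/(a\varepsilon))>0.1$, so $\delta>62/(a\varepsilon)>2(1+\varepsilon)/(a\varepsilon)$. In part (b) we have $\varepsilon<\ell$, as tolerances are below $1$, so $\lceil\ell/\varepsilon\rceil\geq2$ and $\delta\geq2\lceil\ell/\varepsilon\rceil$. Theorem~\ref{Th:new}(b) also contains~\cite[Theorem 19]{PP2}, which assumes that all lists have the same vector of $\ell\geq2$ tolerances, $\varepsilon\leq0.9$ and $\delta\geq109\ell\varepsilon^{-2}\ln(\ell/\varepsilon)$.

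\section{Uniform tolerance}\label{Sec:uniform}

We now use the slack allowed in~\eqref{Eq:slack}.

\begin{theorem}\label{Th:uniform}
If all lists have size $\ell$, then $G$ has an $L$-colouring with $d_c(v)\leq\lceil(d(v)-1)/\ell\rceil+1$ for all $v$ and $c$.
\end{theorem}

\begin{proof}
Let $q(v,c)$ be the stated bound, and let $x(e,c)=1/\ell$ for $c\in L(e)$. Each summand in~\eqref{Eq:slack} is at most $1/\ell$, and it vanishes unless $c$ belongs to all lists at $v$. There are at most $\ell$ such colours, so Lemma~\ref{Lem:round} applies.
\end{proof}

This bound is at most $(d(v)+2\ell-2)/\ell$. For a constant tolerance $\alpha>1/\ell$ we thus obtain an $\alpha$-majority colouring whenever $\delta\geq(2\ell-2)/(\alpha\ell-1)$, which is exactly~\cite[Theorem 10]{PP2}.

Next let $\ell=k+1$ and $d(v)=kt+r$ with $0\leq r<k$. The bound in Theorem~\ref{Th:uniform} is at most $t$ if and only if $r\leq t-k$. For $t\geq2k-2$ this fails only when $t=2k-2$ and $r=k-1$. So rounding alone proves Theorem~\ref{Th:k} for graphs with no vertex of degree $2k^2-k-1$, and in particular for $\delta\geq2k^2-k$. For that one degree we rely on Section~\ref{Sec:k}.

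\section{Concluding remarks}

Theorem~\ref{Th:new}(b) confirms Conjectures 23 and 25 of~\cite{PP2}, which ask for a threshold $O(\ell\varepsilon^{-1})$ with and without lists. Part (a) confirms Conjectures 24 and 26, on a threshold $O(a^{-1}\varepsilon^{-1})$, for bounded $\varepsilon$. Some such restriction is necessary, since a colour of tolerance $a$ cannot appear at a vertex of degree below $1/a$.

For small $\varepsilon$, both bounds are optimal up to a constant factor. Let all lists consist of the same $\ell\geq2$ colours, each of tolerance $a=(1+\varepsilon)/\ell$, so that both bounds equal $2\ell/\varepsilon$. A vertex of degree $d\equiv1\pmod\ell$ meets at least $(d+\ell-1)/\ell$ edges of some colour, and this forces $d\geq(\ell-1)/\varepsilon$.

Finally, at a vertex of degree $2k^2-k-1$ with identical lists of size $k+1$, the uniform fractional colouring and $q=2k-2$ make the sum in~\eqref{Eq:slack} equal to $2$. Lemma~\ref{Lem:round} is false with $2$ on the right-hand side, as a triangle with two colours and $q=1$ shows. A proof by rounding which covers this degree, or approaches the threshold $k^2$ conjectured in~\cite{PP2}, would therefore need a further idea.

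\end{document}
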